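# Dependence of $\mathcal L$-invariants on the symmetric power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg asked in 1994 whether the $\mathcal L$-invariant of $\mathrm{Sym}^{2m}f$, for a $p$-ordinary newform $f$, is independent of the odd integer $m$. It is when $f$ has complex multiplication, and when $f$ comes from a Tate curve. We show that the answer in general is no. Starting from a non-CM newform $f$ of level prime to $p$, we prove the following:

- After raising the level of $f$ at two primes, the $\mathcal L$-invariants of finitely many symmetric powers take prescribed values, to any $p$-adic precision. This requires the usual Taylor–Wiles hypothesis.
- Without any residual hypothesis, the $\mathcal L$-invariants of the Dirichlet twists of these symmetric powers satisfy no common algebraic relation. In particular, they are non-zero and pairwise distinct for infinitely many twists.

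## Introduction

### 0.1. Basic notation

**0.1.1.** We fix an odd prime $p$, an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$ and a generator of $\mathbb Z_p(1)$. We write $\chi$ for the cyclotomic character, $G_v\supset I_v$ for decomposition and inertia groups, and $G_\Sigma$ for the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\Sigma\cup\{\infty\}$. Frobenius elements are arithmetic.

**0.1.2.** An *ordinary newform* is a cuspidal newform $f=\sum a_nq^n$ of weight $k\ge2$, level $N$ prime to $p$ and nebentypus $\varepsilon$, such that $a_p$ is a $p$-adic unit. Let $S$ be the set of primes dividing $Np$. Put
$$E'=\mathbb Q_p(a_n:n\ge1),\qquad E=\mathbb Q_p\big(a_\ell^2/\varepsilon(\ell):\ell\notin S\big),$$
with rings of integers $\mathcal O'\supset\mathcal O$. The representation $\rho=\rho_f:G_S\to\mathrm{GL}_2(\mathcal O')$ has determinant $\varepsilon\chi^{k-1}$, and $G_p$ preserves a line $L_p\subset\mathcal O'^2$ with unramified quotient. For odd $m\geq 1$ we set
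$$W_m(f)=\big(\mathrm{Sym}^{2m}\rho\otimes\det\rho^{-m}\big)[1/p].$$

### 0.2. $\mathcal L$-invariants of symmetric powers

**0.2.1.** Let $\eta$ be an even Dirichlet character with $\eta(p)=1$. The $p$-adic $L$-function of $W_m(f)\otimes\eta$ is expected to have a trivial zero. Greenberg [Gre] defined an invariant $\mathcal L_m(f,\eta)$ which should govern its derivative there; see Definition 1.2. We write $\mathcal L_m(f)$ when $\eta=1$.

**0.2.2.** Greenberg computed these invariants for CM elliptic curves, and their analogues for Tate curves, and found that they do not depend on $m$. This led to the following problem ([Gre, p. 170]; it is stated for newforms in [Har13]).

**Question (Greenberg).** *Is $\mathcal L_m(f)$ independent of $m$?*

The known results point to a positive answer. Harron [Har13] proved independence for all ordinary CM newforms. Hida [Hid07] extended the computation for Tate curves. Barrera Salazar, Graham and Williams [BGW] recently obtained a functoriality theorem for the automorphic $\mathcal L$-invariants of symmetric powers of forms that are Steinberg at $p$.

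For non-CM forms of level prime to $p$, the invariant is global. Hida [Hid04] (for $m=1$), Harron [Har12] (for $m=3$) and Harron–Jorza [HJ] expressed it through derivatives of Hecke eigenvalues on eigenvarieties, and $\mathcal L_1$ is computed numerically in [DHH+]. The equality $\mathcal L_1=\mathcal L_3$ is examined in [Har12] and left undecided.

### 0.3. Overview of constructions and results

**0.3.1.** Let $f$ be a non-CM ordinary newform and $\mathcal M$ a finite set of odd positive integers. Our first theorem assumes:

**TW)** The restriction of $\bar\rho$ to $G_{\mathbb Q(\mu_p)}$ is absolutely irreducible.

**Theorem A.** *Assume* **TW**. *Let $(\lambda_m)\in E^{\mathcal M}$ and $n\ge1$. There are infinitely many pairs of primes $q,q'$ for which there is a non-CM ordinary newform $g$ of weight $k$, level $Nqq'$ and nebentypus $\varepsilon$, with coefficients in $\mathcal O'$, such that*
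$$\rho_g\equiv\rho_f \pmod{p^n}\qquad\text{and}\qquad \mathcal L_m(g)-\lambda_m\in p^n\mathcal O'\quad(m\in\mathcal M).$$

**Corollary B.** *Greenberg's question has a negative answer for every odd prime $p$. There are infinitely many ordinary newforms $g$ of weight two and trivial nebentypus for which the $\mathcal L_m(g)$, $m\in\mathcal M$, are non-zero and pairwise distinct.*

Indeed, apply Theorem A to an elliptic curve with good ordinary reduction at $p$ and surjective mod $p$ representation. Such curves exist by [Duk]. One may also start from $f=\Delta$ and $p=11$, which gives examples of weight $12$.

**0.3.2.** Our second theorem keeps $f$ fixed and does not assume **TW**. It applies to every non-CM elliptic curve over $\mathbb Q$ at every odd prime of good ordinary reduction.

**Theorem C.** *Let $\Theta\in\overline{\mathbb Q}_p[Y_m:m\in\mathcal M]$ be non-zero. For every sufficiently large $j$, there are infinitely many Dirichlet characters $\eta$ of order $p^j$, with $\eta(p)=1$ and conductor a product of two primes, such that*
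$$\Theta\big((\mathcal L_m(f,\eta))_{m\in\mathcal M}\big)\neq0 .$$

**Corollary D.** *An ordinary newform $f$ has complex multiplication if and only if $\mathcal L_1(f,\eta)=\mathcal L_3(f,\eta)$ for every $\eta$ for which both sides are defined.*

These results do not decide whether $\mathcal L_1(f)\ne\mathcal L_3(f)$ for a *given* non-CM form. In particular, we do not exhibit an untwisted counterexample among elliptic curves over $\mathbb Q$.

**0.3.3. Strategy.** The invariant $\mathcal L_m(f)$ is the slope of a global cohomology class in the plane $\mathrm{Hom}(G_p,E)$. Changing the local conditions at two primes $q,q'$ changes this slope by an amount computed from a $2\times2$ matrix of linking numbers. The Chebotarev theorem does not control the diagonal entries. We choose $q'$ so that its Frobenius is close to that of $q$, even in the extensions ramified at $q$. The matrix and the change in slope then have the shapes
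$$\begin{pmatrix}s&s+a\\ s+b&s\end{pmatrix}\qquad\text{and}\qquad \frac{\text{constant}}{s+ab/(a+b)},$$
where $s$ is unknown and $a,b$ are small but otherwise arbitrary. The quantity $ab/(a+b)$ takes every value, so $s$ can be compensated, separately for each $m$.

This is Proposition 2.4. Its modified local conditions are realized in two ways: by newforms that are Steinberg at $q,q'$, and by first-order variation in a family of characters of conductor $qq'$.

**0.3.4. Related methods.** Pairs of auxiliary primes were used to bypass an uncontrolled diagonal term by Khare, Larsen and Ramakrishna [KLR], and §2 is a variant of their doubling method. Level raising modulo $p^n$ by Ramakrishna's method is studied in [CP, KR]. Working with Selmer groups that are bounded rather than zero follows Fakhruddin, Khare and Patrikis [FKP].

The local condition in §4 is the transverse condition of Mazur and Rubin [MR], and the limit taken there is Taylor–Wiles patching. Similar limits along auxiliary primes appear in [Swe] and, for families of ring class characters, in [Not].

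**0.3.5. Layout.** Section 1 recalls the definition of the invariants and constructs two global classes. Section 2 constructs the auxiliary primes. Theorem A is proved in §3, and Theorem C and Corollary D in §4.

## 1. General constructions

We first define the $\mathcal L$-invariant in a form that makes sense with torsion coefficients. We then collect the properties of non-CM forms that we need.

### 1.1. The $\mathcal L$-invariant

**1.1.1.** Let $\nu:G_p\to\mathbb Z_p$ be the unramified homomorphism sending Frobenius to $1$, and let $\theta=p^{-1}\log\chi$. They form a basis of $\mathrm{Hom}(G_p,\mathbb Z_p)$.

Let $A$ be a $G_\Sigma$-module over $\mathbb Z_p$, with $G_p$-stable submodules $F^1A\subset F^0A$ such that $G_p$ acts trivially on $\mathrm{gr}^0A=F^0A/F^1A$. We put
$$\mathrm{Sel}_\Sigma(A)=H^1(G_\Sigma,A)\times_{H^1(G_p,A)}H^1(G_p,F^0A).$$
The image of $y_p\in H^1(G_p,F^0A)$ in $\mathrm{Hom}(G_p,\mathrm{gr}^0A)$ is uniquely of the form $x(y_p)\nu+w(y_p)\theta$. This defines maps
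$$x,w:\mathrm{Sel}_\Sigma(A)\longrightarrow\mathrm{gr}^0A .$$
We write $\mathrm{Sel}^{\rm ur}_\Sigma(A)=\ker w$.

**1.1.2.** Let $f$ be any ordinary newform, let $W=W_m(f)\otimes\eta$, and let $\Sigma$ contain $p$ and the primes that ramify in $W$. Let $\delta$ be the character of $G_p$ on $\mathrm{Hom}(\mathcal O'^2/L_p,L_p)$. It equals $\chi^{k-1}$ on $I_p$, and $\delta\ne\chi$ by Deligne's bound. The line $L_p$ induces a filtration with $\mathrm{gr}^jW=\delta^j$ for $-m\le j\le m$.

**Lemma 1.1.**

i) *For $\ell\ne p$, every class in $H^1(G_\ell,W)$ is unramified.*

ii) *$H^1(G_p,F^0W)$ injects into $H^1(G_p,W)$ and surjects onto $\mathrm{Hom}(G_p,\mathrm{gr}^0W)$.*

iii) $\mathrm{Sel}_\Sigma(W)\neq0$.

*Proof.* By local–global compatibility and purity, $H^0(G_\ell,W^*(1))=0$, which gives i). No $\delta^j$ equals $\chi$, and $\delta^j\neq1$ for $j\ne0$. Hence $H^0(G_p,W/F^0W)=0$ and $H^2(G_p,F^jW)=0$ for all $j$, which gives ii).

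In the Greenberg–Wiles formula for $\mathrm{Sel}_\Sigma(W)$, the prime $p$ contributes $\dim F^0W=m+1$ and the other primes contribute $0$. As $m$ is odd and $\eta$ is even, the real place contributes $-m$. Since $H^0(G_{\mathbb Q},W^*(1))=0$, we obtain iii). ∎

**Definition 1.2.** Suppose that $w$ is injective on $\mathrm{Sel}_\Sigma(W)$, which is then a line spanned by some $\xi$. We put
$$\mathcal L_m(f,\eta)=p\,x(\xi)/w(\xi).$$

This is the slope with respect to the basis $(\log\chi,\nu)$, as in [Gre] and [Har12, §1.2]. The proofs of Theorems A and C will show that the invariants occurring in them are defined.

### 1.2. Non-CM forms

From now on $f$ is a fixed non-CM ordinary newform. By Ribet [Rib], the Zariski closure of the image under $\rho$ of any open subgroup contains $\mathrm{SL}_2$.

**Theorem 1.3 (Newton–Thorne).** $\mathrm{Sel}^{\rm ur}_S(W_m(f))=0$.

We recall the deduction. Let $F$ be a CM field and $\Pi$ a regular algebraic, conjugate self-dual, cuspidal representation of $\mathrm{GL}_n(\mathbb A_F)$. If $r_\Pi|_{G_{F(\mu_{p^\infty})}}$ is irreducible, then $H^1_f(F^+,\mathrm{ad}\,r_\Pi)=0$ ([NT23, Theorem A], as strengthened in [Tho]).

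By [NT21], this applies to a twist of the base change of $\mathrm{Sym}^mf$ to an imaginary quadratic field. Since $m$ is odd, $W_m(f)$ is a summand of $\mathrm{ad}\,r_\Pi$, so $H^1_f(\mathbb Q,W_m(f))=0$. This group equals $\mathrm{Sel}_S^{\rm ur}(W_m(f))$ by [Har12, §1.1].

**1.2.1.** Fix $\gamma\in I_p$ with $\chi(\gamma)\in1+p\mathbb Z_p$ and $\chi(\gamma)\ne1$. The absolutely irreducible representation $W_m(f)$ has traces in $E$, and $\gamma$ acts on it with distinct eigenvalues in $\mathbb Q_p$. It therefore descends, with its filtration, to a representation $W_m$ over $E$.

We fix stable $\mathcal O$-lattices $T_m\subset W_m$, give them the induced filtrations, and identify $\mathrm{gr}^0T_m$ with $\mathcal O$. Put $T_m'=\mathrm{Hom}(T_m,\mathcal O)(1)$ and $W_m'=T_m'[1/p]$. Let $\mathcal G$ be the image and $H$ the kernel of $(\rho,\chi)$ on $G_{\mathbb Q}$.

**Lemma 1.4.** *The $\mathbb Q_p[G_{\mathbb Q}]$-modules $\mathbb Q_p$, $\mathbb Q_p(1)$, $W_m$, $W_m'$ $(m\in\mathcal M)$ are simple and pairwise non-isomorphic. The Lie algebra $\mathfrak g$ of $\mathcal G$ is reductive, and $H^1(\mathcal G,W_m)=H^1(\mathcal G,W_m')=0$.*

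*Proof.* The module $W_m\otimes_{\mathbb Q_p}\overline{\mathbb Q}_p$ is the sum of the irreducible conjugates $W_m^\iota$, for $\iota:E\to\overline{\mathbb Q}_p$. An isomorphism $W_m^\iota\simeq W_m^{\iota'}$ normalizes the common Zariski closure $\mathrm{PGL}_2\subset\mathrm{GL}_{2m+1}$ of the images. All automorphisms of $\mathrm{PGL}_2$ are inner, so $W_1^\iota\simeq W_1^{\iota'}$, and hence $\iota=\iota'$. Thus $W_m$ and $W_m'\simeq W_m(1)$ are simple. The listed modules are distinguished by their dimensions and determinants.

The algebra $\mathfrak g$ has a faithful semisimple representation, so it is reductive. It acts semisimply and without invariants on $W_m$ and $W_m'$. Their $\mathfrak g$-cohomology therefore vanishes [HS, Theorem 10], and so does their $\mathcal G$-cohomology [Laz, V.2.4]. ∎

### 1.3. Two global classes

**1.3.1. Conventions.** We omit the index $m$ when it is fixed. The letter $C$ denotes a non-negative integer that may change from line to line. It may depend on $f$, $\mathcal M$, $(\lambda_m)$ and other fixed choices, but never on the exponents $n,r$ or on the auxiliary primes.

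A module is *bounded* if it is killed by $p^C$. We write $X\approx Y$ if $p^C(X-Y)=0$. When a fixed element of $E$ occurs as a coefficient, $C$ is taken large enough to clear its denominator.

We use two elementary facts.

- If a fixed map of finitely generated $\mathcal O$-modules has torsion kernel, then its reduction modulo $p^n$ has bounded kernel.
- For a fixed lattice $A$ and $\Gamma=G_S$ or $G_v$ with $v\in S$, the map $H^1(\Gamma,A)/p^n\to H^1(\Gamma,A/p^n)$ is injective. Its cokernel $H^2(\Gamma,A)[p^n]$ is bounded.

**1.3.2.** Let $\langle\,,\rangle_v$ be the local Tate pairing. We denote by $\mathrm{Sel}^\perp_\Sigma(T'/p^n)$ the group of classes in $H^1(G_\Sigma,T'/p^n)$ that vanish on $G_\ell$ for $\ell\mid N$ and are orthogonal at $p$ to every $y_p\in H^1(G_p,F^0T/p^n)$ with $w(y_p)=0$.

**Lemma 1.5.** *There are a power $d$ of $p$, a class $c\in\mathrm{Sel}_S(T)$ with $w(c)=d$, and a non-torsion class $z\in H^1(G_S,T')$ vanishing on $G_\ell$ for $\ell\mid N$, such that for all $n$:*

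i) *$d$ kills $\mathrm{Sel}^{\rm ur}_S(T/p^n)$ and $\mathrm{Sel}^\perp_S(T'/p^n)$;*

ii) *$\langle y_p,z\rangle_p=d\,x(y_p)$ for all $y_p\in H^1(G_p,F^0T/p^n)$ with $w(y_p)=0$.*

*The same $d$ can be used for all $m\in\mathcal M$.*

*Proof.* Let $U$ be the kernel of $w$ on $H^1(G_p,F^0T)$. By Lemma 1.1 and its proof, $\mathrm{Sel}^{\rm ur}_S(W)$ and its dual Selmer group have the same dimension, which is $0$ by Theorem 1.3. Hence the maps
$$H^1(G_S,T)\oplus H^1(G_p,F^0T)\longrightarrow H^1(G_p,T)\oplus\mathcal O,\qquad (y,y_p)\mapsto(y-y_p,\,w(y_p)),$$
$$H^1(G_S,T')\longrightarrow\mathrm{Hom}(U,\mathcal O)\oplus\bigoplus_{\ell\mid N}H^1(G_\ell,T')$$
have torsion kernels. By §1.3.1, i) holds for all large $d$.

By Lemma 1.1 iii) and Theorem 1.3, there is $c_0\in\mathrm{Sel}_S(T)$ with $w(c_0)\neq0$. By Poitou–Tate duality and Theorem 1.3, the second map above is surjective after inverting $p$. So there is $z_0\in H^1(G_S,W')$, trivial at all $\ell\mid N$, with $\langle\,\cdot\,,z_0\rangle_p=x$ on $U$. It is non-zero by Lemma 1.1 ii).

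If $y_p$ is as in ii), then $p^Cy_p$ lifts to some $\tilde y\in H^1(G_p,F^0T)$ with $w(\tilde y)\in p^n\mathcal O$. The element $w(c_0)\tilde y-w(\tilde y)c_{0,p}$ lies in $U$ and reduces to $w(c_0)p^Cy_p$. For large $d$ we may therefore take $c=(d/w(c_0))c_0$, and for $z$ a sufficiently divisible integral lift of $dz_0$. ∎

## 2. Pairs of auxiliary primes

The goal of this section is Proposition 2.4, which prescribes the slopes of modified Selmer groups. We treat together the primes needed for Theorem A and those needed for Theorem C.

### 2.1. The limiting Frobenius element

We consider elements $\sigma\in G_{\mathbb Q}$ such that the eigenvalues of $\rho(\sigma)$ have ratio $\mu\in1+p\mathbb Z_p$, with $\mu\ne1$, and which are of one of two types:

**St)** $\chi(\sigma)=\mu$.

**Tr)** $\sigma$ lies in $G^1=\mathrm{Gal}\big(\overline{\mathbb Q}/\mathbb Q(\mu_{p^\infty},p^{1/p^\infty})\big)$.

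In both cases $\sigma$ acts on $W$ with the distinct eigenvalues $\mu^j$, $|j|\le m$, one of which is $\chi(\sigma)$. Let $e$ generate $T^{\sigma=\chi(\sigma)}$ and let $\pi:T\to\mathcal O$ be a $\sigma$-invariant surjection. Dually, $\pi\in T'$ has eigenvalue $\chi(\sigma)$, and evaluation at $e$ is a $\sigma$-invariant surjection $T'\to\mathcal O$. The numbers
$$u=\pi(c(\sigma)),\qquad v=z(\sigma)(e)$$
do not depend on the cocycles chosen to represent $c$ and $z$.

**Lemma 2.1.** *For each type there is a $\sigma$ with $u\neq0$ and $v\neq0$ for all $m\in\mathcal M$.*

*Proof.* Write $\mathfrak g=\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and $\mathfrak z$ central. Then $\mathfrak z$ acts in $\rho$ by scalars, and $d\chi$ vanishes on $\mathfrak s$. Let $Y_s+Y_z$ be the logarithm of the image of $\gamma$. The eigenvalues of $Y_s$ in $\rho$ differ by $(k-1)\log\chi(\gamma)$, and $d\chi(Y_z)=\log\chi(\gamma)$.

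For large $i$, a lift $\sigma_0$ of $\exp\big(p^i(Y_s/(k-1)+Y_z)\big)$ is of type **St**. The image of $G^1$ in $\mathcal G$ is normal with solvable quotient, so its Lie algebra contains $\mathfrak s$. Hence $\exp(p^iY_s)$ has a lift $\sigma_0$ of type **Tr**.

By Lemma 1.4, $c|_H$ is a non-zero equivariant homomorphism, whose image spans $W$ over $\mathbb Q_p$. The group $H/(H\cap G^1)$ embeds in $\mathbb Z_p$, so $c$ is non-zero on the normal subgroup $H^1=H\cap G^1$. Thus $c(H^1)$ spans $W$ as well. The same holds for $z$.

Consequently $h\mapsto\pi(c(h))$ and $h\mapsto z(h)(e)$ are non-zero homomorphisms $H^1\to\mathcal O$. Replacing $\sigma_0$ by $h\sigma_0$ adds their values to $u$ and $v$. The elements $h$ to be avoided lie in finitely many cosets of closed subgroups of infinite index, and these have Haar measure zero. ∎

We fix such a $\sigma$ and put
$$P=\prod_{0<|j|\le m}(\sigma-\mu^j)\in\mathrm{End}(T).$$
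Then $P(\sigma-1)=0$, the map $P$ factors through $\pi$, and $\pi\circ P$ is a non-zero multiple of $\pi$.

### 2.2. Admissible primes

**2.2.1.** Fix $r\ge1$. Let $K_0$ be the field cut out by $\mu_{p^r}$, by $\rho\bmod p^r$ and by the $T_m/p^r$. Let $K$ be the maximal abelian extension of $K_0$ of exponent dividing $p^r$ that is unramified outside $S$. It is finite and Galois over $\mathbb Q$. The cocycles $c$ and $z$ modulo $p^r$ factor through $\mathrm{Gal}(K/\mathbb Q)$.

An *admissible prime* is a prime $q\notin S$ with $q>r$, together with a decomposition group $G_q$ and a Frobenius element $\phi_q\in G_q$ that agrees with $\sigma$ on $K$.

Let $\tau_q\in I_q$ lift a generator of the maximal pro-$p$ quotient of $I_q$. The cocycles on $G_q$ that we use factor through the quotient in which $\phi_q\tau_q\phi_q^{-1}=\tau_q^q$. Let $\kappa\in H^1(G_q,\mathbb Z/p^r(1))$ be given by $\kappa(\phi_q)=0$ and $\kappa(\tau_q)=1$, and let $\nu_q$ be the unramified character with $\nu_q(\phi_q)=1$. The invariant of $\nu_q\cup\kappa$ is a unit. We choose $\tau_q$ so that it equals $1$.

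**2.2.2.** Let $y\in H^1(G_q,T/p^r)$ and $y'\in H^1(G_q,T'/p^r)$ satisfy $y(\tau_q)=te$ and $y'(\tau_q)=t'\pi$. Then
$$\langle y,y'\rangle_q=t'\,\pi(y(\phi_q))-t\,y'(\phi_q)(e).\tag{2.1}$$
To see this, write $y=y^{\rm ur}+t\kappa e$ and $y'=y'^{\rm ur}+t'\kappa\pi$. The unramified parts pair to zero. So do the ramified parts: in type **St** we have $\pi(e)=0$, and in type **Tr** we have $\mu_{p^r}\subset\mathbb Q_q$ and $\kappa\cup\kappa=0$. The two mixed terms give (2.1).

**2.2.3.** Suppose that $\sigma$ is of type **Tr**, so that $q\equiv1\pmod{p^r}$. Let $\eta_q:G_{\mathbb Q}\to\mathbb Z/p^r$ be the character of conductor $q$ with $\eta_q(\tau_q)=1$. We multiply $\phi_q$ by a power of $\tau_q$ to arrange that $\eta_q(\phi_q)=0$.

Let $\kappa_q$ be the Kummer cocycle of $q$ modulo $p^r$, scaled so that $\kappa_q(\tau_q)=1$. The character $\eta_q$ cuts out $\mathbb Q_q(q^{1/p^r})$ locally at $q$, so $\kappa_q(\phi_q)=0$. Finally, $p^{1/p^r}\in K$ is fixed by $\phi_q$, so $\eta_q$ is trivial on $G_p$.

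### 2.3. Linking numbers

**2.3.1.** By Poitou–Tate duality [MR, Theorem 2.3.4], the obstruction to prescribing the ramification at $q$ of a class in $\mathrm{Sel}^{\rm ur}_{S\cup\{q\}}(T/p^r)$ is its pairing with $\mathrm{Sel}^\perp_S(T'/p^r)$. The same holds with the roles of the two groups exchanged. Lemma 1.5 i) therefore provides classes
$$h_q\in\mathrm{Sel}^{\rm ur}_{S\cup\{q\}}(T/p^r),\quad h_q(\tau_q)=de,\qquad z_q\in\mathrm{Sel}^\perp_{S\cup\{q\}}(T'/p^r),\quad z_q(\tau_q)=d\pi.$$
We fix them, and cocycles representing them, for each admissible $q$ and each $m$.

**Lemma 2.2.** *For admissible primes $q,q'$, distinct or equal,*
$$x(h_q)\approx v,\qquad \pi(h_{q'}(\phi_q))\approx z_q(\phi_{q'})(e).$$

*Proof.* The local pairings of $h_q$ with $z$ sum to zero. The term at $p$ is $d\,x(h_q)$ by Lemma 1.5 ii), the term at $q$ is $-dv$ by (2.1), and the others vanish. The local pairings of $h_{q'}$ with $z_q$ vanish outside $\{q,q'\}$. By (2.1), their sum is $d\,\pi(h_{q'}(\phi_q))-d\,z_q(\phi_{q'})(e)$, whether or not $q=q'$. ∎

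**2.3.2.** Put $\mathbf M=\bigoplus_{m\in\mathcal M}(T_m\oplus T_m')$. Let $\Phi_q:G_{\mathbb Q}\to\mathbf M/p^r$ be the cocycle with components $(h_q,z_q)_m$. In type **Tr** we add the summands $\mathbb Z_p\oplus\mathbb Z_p(1)$ to $\mathbf M$ and the components $(\eta_q,\kappa_q)$ to $\Phi_q$.

The value $\Phi_q(\tau_q)$ is the reduction of a fixed vector of $\mathbf M$, namely $(de,d\pi)_m$, followed by $(1,1)$ in type **Tr**. Let $\mathbf N$ be the $\mathbb Z_p[G_{\mathbb Q}]$-module that it generates. All components of this vector are non-zero, so $\mathbf N$ is open by Lemma 1.4. Fix a power $a_0$ of $p$ with $a_0\mathbf M\subset\mathbf N$. It does not depend on $r$.

**Lemma 2.3.** *Let $q_1,\dots,q_j$ be distinct admissible primes and $\mathbf n_1,\dots,\mathbf n_j\in\mathbf N$. There is a further admissible prime $q'$ with*
$$\Phi_{q_i}(\phi_{q'})=\Phi_{q_i}(\phi_{q_i})+\mathbf n_i\qquad(1\le i\le j).$$

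*Proof.* Write $\Phi_i=\Phi_{q_i}$, and let $\overline{\mathbf N}$ be the image of $\mathbf N$ in $\mathbf M/p^r$. On $G_{K_0}$, the cocycle $\Phi_i$ is a $G_{\mathbb Q}$-equivariant homomorphism. Let $J_i\subset G_K$ be the closed normal subgroup of $G_{\mathbb Q}$ generated by $I_{q_i}$. Then $\Phi_i(J_i)=\overline{\mathbf N}$, and $\Phi_{i'}(J_i)=0$ for $i'\ne i$.

Modulo $\overline{\mathbf N}$, the cocycle $\Phi_i$ is unramified outside $S$, so it vanishes on $G_K$. Hence $\Phi_i(\sigma)\equiv\Phi_i(\phi_{q_i})\pmod{\overline{\mathbf N}}$. We can thus choose $g_i\in J_i$ with
$$\Phi_i(g_i)=\Phi_i(\phi_{q_i})+\mathbf n_i-\Phi_i(\sigma).$$
The element $g_1\cdots g_j\sigma$ agrees with $\sigma$ on $K$ and has the required image under every $\Phi_i$. We conclude by the Chebotarev theorem. ∎

### 2.4. Prescribing the slope

For a pair $Q=\{q,q'\}$ of distinct admissible primes and $n\le r$, we define
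$$\mathrm{Sel}^\sigma_Q(T/p^n)=\big\{(y,y_p)\in\mathrm{Sel}_{S\cup Q}(T/p^n):\ Py(\phi_q)=Py(\phi_{q'})=0\big\}.$$

**Proposition 2.4.** *Fix $(\lambda_m)\in E^{\mathcal M}$. For every $r$ there is a pair $Q=Q_r$ of admissible primes such that, for all $m\in\mathcal M$ and $n\le r$:*

i) *$p\,x\approx\lambda_m w$ on $\mathrm{Sel}^\sigma_Q(T_m/p^n)$;*

ii) *the kernel of $w$ on $\mathrm{Sel}^\sigma_Q(T_m/p^n)$ is bounded.*

*In type* **Tr** *we have moreover $\eta_q(\phi_{q'})=\eta_{q'}(\phi_q)=0$.*

*Proof.* *Step 1: choice of the perturbations.* For each $m$, put
$$\beta=\frac{x(c)-d\lambda/p}{uv}\in E .$$
Let $s\in\mathcal O$. As $p$ is odd, we can choose $a=a(s)\in\{a_0,-a_0\}$ so that $\Delta=\beta a-(1-\beta s)$ satisfies
$$|\Delta|=\max\big(|\beta a_0|,\,|1-\beta s|\big)>0.$$
Put $b=b(s)=a(1-\beta s)/\Delta$, which lies in $a_0\mathcal O$, and $D=s(a+b)+ab$. A direct computation gives
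$$D=a^2/\Delta,\qquad a+b=\beta D.\tag{2.2}$$
Since $|\Delta|\le\max(1,|\beta|)$, the valuation of $D$ is bounded independently of $s$.

*Step 2: choice of the primes.* For an admissible prime $q$ and each $m$, lift $\pi(h_q(\phi_q))$ to $s_q\in\mathcal O$. Choose $\mathbf n_q\in a_0\mathbf M$ whose $T_m$-component has image $b(s_q)$ under $\pi$, and whose $T'_m$-component takes the value $a(s_q)$ at $e$. In type **Tr**, take its last two components to be zero.

By Lemma 2.3 there is an infinite sequence $q_1,q_2,\dots$ of admissible primes with
$$\Phi_{q_i}(\phi_{q_j})=\Phi_{q_i}(\phi_{q_i})+\mathbf n_{q_i}\qquad\text{for all } i<j.$$
Choose $i<j$ such that $s_{q_i}\equiv s_{q_j}\pmod{p^r}$ for every $m$. Put $q=q_i$, $q'=q_j$ and $s=s_q$. Then
$$\pi(h_q(\phi_q))=\pi(h_{q'}(\phi_{q'}))=s,\qquad \pi(h_q(\phi_{q'}))=s+b,$$
and two applications of Lemma 2.2 give
$$\pi(h_{q'}(\phi_q))\approx z_q(\phi_{q'})(e)=z_q(\phi_q)(e)+a\approx s+a .$$
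In type **Tr** we also get $\eta_q(\phi_{q'})=\kappa_q(\phi_{q'})=0$. The second equality says that $q$ is a $p^r$-th power modulo $q'$, that is, $\eta_{q'}(\phi_q)=0$.

*Step 3: computation of the slope.* Let $\xi=(y,y_p)\in\mathrm{Sel}^\sigma_Q(T/p^n)$. We are free to multiply $\xi$ by $p^C$.

The tame relation shows that $y(\tau_q)$ and $y(\tau_{q'})$ are killed by $\sigma-\chi(\sigma)$. We may therefore assume that they are multiples of $de$, and that $w(\xi)$ is a multiple of $d$. Subtracting multiples of $h_q$, $h_{q'}$ and $c$ then leaves an element of $\mathrm{Sel}^{\rm ur}_S(T/p^n)$, which is killed by $d$. So we may assume that
$$\xi=t_0c+th_q+t'h_{q'},\qquad t_0,t,t'\in\mathcal O/p^n.$$
The conditions at $q$ and $q'$ give
$$ut_0+st+(s+a)t'\approx0,\qquad ut_0+(s+b)t+st'\approx0 .$$
Their difference is $at'\approx bt$. Multiplying the first by $a$ and the second by $b$, we obtain
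$$Dt\approx-aut_0,\qquad Dt'\approx-but_0 .$$
Since $w(\xi)=dt_0$ and $D$ has bounded valuation, this proves ii). By (2.2) it also gives $t+t'\approx-\beta ut_0$. Using Lemma 2.2 once more,
$$p\,x(\xi)\approx p\,t_0\,\big(x(c)-\beta uv\big)=\lambda dt_0=\lambda\,w(\xi).\qquad∎$$

**Remark 2.5.** The proposition also holds for the $\mathcal O'$-lattice $\mathbb T_m=\mathrm{Sym}^{2m}\rho\otimes\det\rho^{-m}$. It extends to $T_m\otimes_{\mathcal O}\mathcal O'$ because $\mathcal O'$ is free over $\mathcal O$. Fixed powers of $p$ map each of these two lattices into the other. The induced maps on Selmer groups multiply $x$ and $w$ by the same non-zero constant, and their composite is multiplication by $p^C$.

## 3. Level raising

In this section we prove Theorem A. We assume **TW**, take $\sigma$ of type **St**, and let $Q=Q_r$ with $r$ large. We may assume that $1\in\mathcal M$. Part ii) of Proposition 2.4 will produce the newform $g$, and part i) will compute its invariants.

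### 3.1. A deformation ring

**3.1.1.** Let $L_q=L_{q'}\subset\mathcal O'^2$ be the saturated eigenline of $\rho(\sigma)$ whose eigenvalue is $\mu$ times the other one. For a complete local noetherian $\mathcal O'$-algebra $R$ with the same residue field, we consider lifts $\rho_R:G_{S\cup Q}\to\mathrm{GL}_2(R)$ of $\bar\rho$ with determinant $\varepsilon\chi^{k-1}$. We equip them with $G_v$-stable lines $L_{v,R}\subset R^2$ lifting $\bar L_v$, for $v\in\{p,q,q'\}$, and require that:

- $I_p$ acts trivially on $R^2/L_{p,R}$;
- for $v\in Q$, the group $G_v$ acts on $\mathrm{Hom}(R^2/L_{v,R},L_{v,R})$ by $\chi$.

The strict equivalence classes of such data are represented by a ring $R_Q$. It is a quotient of a power series ring in three variables over the universal deformation ring $R^{\rm univ}$ with fixed determinant. Since $q\equiv q'\equiv\mu\pmod{p^r}$, the data $(\rho,L_p,L_q,L_{q'})$ define a point
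$$\alpha:R_Q\longrightarrow\mathcal O'/p^r .$$

**Lemma 3.1.** *There is a presentation $R_Q\simeq\mathcal O'[[X_1,\dots,X_h]]/(f_1,\dots,f_h)$ for some $h$.*

*Proof.* Call the *excess* of a presentation the number of variables minus the number of relations. Let $R^{\rm loc}$ be the completed tensor product of the framed deformation rings with fixed determinant at $p,q,q'$. Let $R^\square\simeq R^{\rm univ}[[Y_1,\dots,Y_{11}]]$ be the global ring framed at these three primes. As $\bar\rho$ is odd and $H^0(G_{\mathbb Q},\mathrm{ad}^0\bar\rho(1))=0$, Kisin's presentation [Kis07, §4.1] gives
$$R^\square\simeq R^{\rm loc}[[Z_1,\dots,Z_{i+2}]]/(g_1,\dots,g_{i+1})$$
for some $i$. We base change this to the local rings that classify lifts with a line as in §3.1.1.

At $v\in Q$, the line contributes one variable. The diagonal characters are determined, since $p$ is odd. The upper right entry is a cocycle with values in $R(1)$, whose values at $\phi_v$ and $\tau_v$ are unconstrained. The local ring is therefore smooth of relative dimension $3$.

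At $p$, let $\mathfrak b\subset\mathrm{ad}^0\bar\rho$ be the stabilizer of $\bar L_p$. Upper triangular lifts have a presentation of excess $\dim Z^1(G_p,\mathfrak b)-\dim H^2(G_p,\mathfrak b)=4$. The line adds one variable. The condition on $I_p$ adds one relation, because $1+p\mathbb Z_p$ is procyclic. The excess at $p$ is thus $4$.

Hence $R_Q[[Y_1,\dots,Y_{11}]]$ has a presentation over $\mathcal O'$ of excess $1+3+3+4=11$. Setting the $Y_i$ equal to zero gives the lemma. ∎

**Proposition 3.2.** *For large $r$, there is a point $R_Q\to\mathcal O'$ that is congruent to $\alpha$ modulo $p^{r-C}$.*

*Proof.* Let $\mathfrak t$ be the module of lifts of $\alpha$ to the dual numbers over $\mathcal O'/p^r$. We claim that $\mathfrak t$ is bounded.

An element of $\mathfrak t$ gives a class $y\in H^1(G_{S\cup Q},\mathbb T_1/p^r)$, where $\mathbb T_1\simeq\mathrm{ad}^0\rho$. Locally, we may conjugate so that the line is constant. At $p$ the cocycle then takes values in $F^0\mathbb T_1/p^r$, and its image in $\mathrm{gr}^0$ is unramified. At $v\in Q$ it takes values in $\mathrm{Hom}(\mathcal O'^2/L_v,L_v)/p^r$, which is killed by $\sigma-\mu$ and hence by $P$. So $y$ comes from an element of $\mathrm{Sel}_Q^\sigma(\mathbb T_1/p^r)$ with $w=0$, and $y\approx0$ by Proposition 2.4 ii).

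If $y=0$, only the lines move. They move by $G_v$-invariant elements of $\mathrm{Hom}(L_v,\mathcal O'^2/L_v)/p^r$, which are killed by $\chi(\gamma)^{k-1}-1$ or by $\mu-1$. This proves the claim.

Let $\mathbf f=(f_1,\dots,f_h)$, lift $\alpha$ to a vector $X_0$ over $\mathcal O'$, and let $J$ be the Jacobian matrix of $\mathbf f$ at $X_0$. Then $\mathbf f(X_0)\equiv0\pmod{p^r}$ and $\mathfrak t=\ker(J\bmod p^r)$. If $p^C$ kills $\mathfrak t$ and $r>2C$, then $p^CJ^{-1}$ is integral. The equation $\mathbf f(X_0+p^{r-C}Y)=0$ takes the form
$$Y=-p^{C-r}J^{-1}\mathbf f(X_0)-p^{r-2C}\,(p^CJ^{-1})\,\mathbf g(Y),$$
where $\mathbf g$ has integral coefficients and converges on $\mathcal O'^h$. The right side is a contraction of $\mathcal O'^h$, so there is a solution. ∎

### 3.2. The newform $g$

**3.2.1.** Put $n=r-C$, and let $\rho':G_{S\cup Q}\to\mathrm{GL}_2(\mathcal O')$ be the representation given by Proposition 3.2. It is congruent to $\rho$ modulo $p^n$, compatibly with the lines. It is odd, and it is ordinary at $p$, hence semistable [PR], with Hodge–Tate weights $0$ and $k-1$.

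For odd $p$, an odd, finitely ramified two-dimensional representation that satisfies **TW** and is potentially semistable with distinct weights is modular [Kis09, Tun]. Thus $\rho'=\rho_g$ for a newform $g$ of weight $k$ and nebentypus $\varepsilon$.

**3.2.2.** We determine the level of $g$ by local–global compatibility, for large $r$.

At $p$, the ratio of the two characters of $\rho_g|_{G_p}$ is close to $\delta$, so it differs from $\chi$. Hence $\rho_g$ is crystalline, and $g$ is an ordinary newform.

At $v\in Q$, the diagonal characters are unramified with ratio $\chi$. By Deligne's bound, $\rho_g$ is ramified at $v$. So $g$ is an unramified twist of Steinberg at $v$, and in particular it is not CM.

For $\ell\mid N$, let $I'\subset I_\ell$ be the kernel of $\rho\bmod p$. Both $\rho$ and $\rho_g$ are unipotent on $I'$. Their semisimplifications on $I_\ell$ factor through the finite group $I_\ell/I'$, so they agree for large $r$. If $\rho|_{I'}$ is non-trivial, then so is $\rho_g|_{I'}$. If it is trivial, then by purity the eigenvalue ratio of a Frobenius element in $\rho$ is not $\ell^{\pm1}$. This persists for $\rho_g$, and forces $\rho_g|_{I'}$ to be trivial. The conductors at $\ell$ therefore agree, and $g$ has level $Nqq'$.

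### 3.3. Proof of Theorem A

Fix $m\in\mathcal M$ and let $\mathbb T_g=\mathrm{Sym}^{2m}\rho_g\otimes\det\rho_g^{-m}$. Then $\mathbb T_g/p^n=\mathbb T_m/p^n$ as filtered modules.

Take any line in the non-zero space $\mathrm{Sel}_{S\cup Q}(W_m(g))$. It is spanned by a class $y\in H^1(G_{S\cup Q},\mathbb T_g)$ that is primitive modulo torsion. The reduction of $y$ modulo $p^n$ then has annihilator exactly $p^n\mathcal O'$.

The image of $y$ in $H^1(G_p,\mathbb T_g/F^0)$ is torsion. The torsion of this group is a quotient of $H^0(G_p,(\mathbb T_g/F^0)\otimes E'/\mathcal O')$, so it is killed by $\prod_{j=1}^m(\chi(\gamma)^{j(k-1)}-1)$. Hence $p^Cy$ lifts to an element $\xi\in\mathrm{Sel}_{S\cup Q}(\mathbb T_g)$.

For $v\in Q$ we have $H^1(G_v,W_m(g))=0$, because $g$ is a twist of Steinberg at $v$. Therefore $y(\phi_v)\in(\phi_v-1)W_m(g)$, and $y(\phi_v)$ is killed by $\prod_{0<|j|\le m}(\phi_v-v^j)$. This operator is congruent to $P$ modulo $p^n$. It follows that
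$$\xi\bmod p^n\in\mathrm{Sel}^\sigma_Q(\mathbb T_m/p^n).$$

By Proposition 2.4 ii), any $t\in\mathcal O'$ with $t\,w(\xi)\in p^n\mathcal O'$ satisfies $p^Ct\in p^n\mathcal O'$. For large $r$, this shows that $w(\xi)$ is non-zero and divides $p^C$. As the line was arbitrary, $w$ is injective and $\mathcal L_m(g)$ is defined. Proposition 2.4 i) now gives
$$\mathcal L_m(g)-\lambda_m=\frac{p\,x(\xi)-\lambda_mw(\xi)}{w(\xi)}\in p^{r-C}\mathcal O'.$$
Since $q,q'>r$, letting $r$ tend to infinity proves the theorem. ∎

## 4. Twisting

In this section we prove Theorem C. We take $\sigma$ of type **Tr**, choose $(\lambda_m)\in E^{\mathcal M}$ with $\Theta((\lambda_m))\ne0$, and let $Q_r=\{q,q'\}$ be given by Proposition 2.4. We patch the twists of conductor $qq'$ into a family over an open disc. In this family the $m$-th invariant becomes a meromorphic function whose value at the centre is $\lambda_m$.

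### 4.1. Modules of cocycles

**4.1.1.** Let $\Lambda=\mathcal O[[X]]$ and $\mathfrak a_n=(p^n,(1+X)^{p^n}-1)$. We let $G_{S\cup Q_r}$ act on any $\Lambda$-module $M$ killed by $(1+X)^{p^r}-1$ through the character
$$g\longmapsto(1+X)^{\eta_q(g)+\eta_{q'}(g)}.$$
By §2.2.3 and Proposition 2.4, this character is trivial on $G_p$, $\phi_q$ and $\phi_{q'}$. It sends $\tau_q$ and $\tau_{q'}$ to $1+X$.

**4.1.2.** The commutator subgroup of $G_{\mathbb Q}$ has no invariants in $W$. We can therefore fix elements $g_0,\dots,g_m$ of it, and linear forms $l_0,\dots,l_m$ on $T$, such that
$$F^0T\longrightarrow\mathcal O^{m+1},\qquad t\mapsto\big(l_i((g_i-1)t)\big)_i\tag{4.1}$$
is injective. Let $Z_r(M)$ be the module of cocycles $y:G_{S\cup Q_r}\to T\otimes_{\mathcal O}M$ such that $y(G_p)\subset F^0T\otimes M$ and $l_i(y(g_i))=0$ for all $i$. The natural map
$$Z_r(M)\longrightarrow\mathrm{Sel}_{S\cup Q_r}(T\otimes M)\tag{4.2}$$
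has bounded kernel and cokernel.

Indeed, every element of the target is represented by a cocycle with $y(G_p)\subset F^0T\otimes M$. If such a cocycle represents zero, then $p^Cy$ is the coboundary of an element of $F^0T\otimes M$, because $H^0(G_p,(T/F^0T)\otimes M)$ is bounded. Finally, (4.1) has bounded kernel and cokernel after tensoring with $M$.

**4.1.3.** On finite $\Lambda/\mathfrak a_r$-modules, the functor $Z_r$ is linear and left exact. Hence $Z_r(M)=\mathrm{Hom}_\Lambda(\mathcal X_r,M)$, where
$$\mathcal X_r=Z_r\big((\Lambda/\mathfrak a_r)^\vee\big)^\vee$$
and $\vee$ is the Pontryagin dual. If $\mathbb F$ is the residue field of $\mathcal O$, the minimal number of generators of $\mathcal X_r$ is
$$\dim Z_r(\mathbb F)\le\dim Z^1(G_S,T\otimes\mathbb F)+2\,\mathrm{rank}\,T,$$
and this bound does not depend on $r$.

By Yoneda's lemma, the maps $x$, $w$, $y\mapsto\pi(y(\phi_q))$ and $y\mapsto\pi(y(\phi_{q'}))$ from $Z_r(M)$ to $M$ are given by elements $x,w,\pi_1,\pi_2\in\mathcal X_r$.

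**Lemma 4.1.** *If $r\ge2n$, then $X\pi_1$ and $X\pi_2$ lie in $\mathfrak a_n\mathcal X_r$.*

*Proof.* Let $M$ be killed by $\mathfrak a_n$ and let $y\in Z_r(M)$. As $q\equiv1\pmod{p^{2n}}$, both $\tau_q^{q-1}$ and $1+\tau_q+\dots+\tau_q^{q-1}$ act on $T\otimes M$ as the identity. Evaluating $y$ on the relation $\phi_q\tau_q=\tau_q^q\phi_q$ gives
$$(\sigma-1)\,y(\tau_q)=X\,y(\phi_q),$$
where $\sigma$ acts on the factor $T$ only. Now apply $\pi$. The same argument works at $q'$. ∎

### 4.2. The patched module

**4.2.1.** Present all the $\mathcal X_r$ as quotients of one finite free $\Lambda$-module. For each $n$ there are only finitely many possibilities for $\mathcal X_r/\mathfrak a_n$ with its four marked elements.

A diagonal argument, carried out for all $m\in\mathcal M$ at once, gives integers $r_n\ge2n$ and, for each $m$, a finitely generated $\Lambda$-module $\mathcal X$ with marked elements $x,w,\pi_1,\pi_2$, such that
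$$\mathcal X/\mathfrak a_n\simeq\mathcal X_{r_n}/\mathfrak a_n$$
compatibly with the markings. By Lemma 4.1, $X\pi_1=X\pi_2=0$ in $\mathcal X$.

**Proposition 4.2.** *There are a function $F=F_m$ in the localization $\Lambda_{(X)}$ with $F(0)=\lambda_m$, and a non-zero $A=A_m\in\Lambda$ with $AF\in\Lambda$, such that*
$$A\mathcal X\subset\Lambda w,\qquad pA\,x=(AF)\,w .$$

*Proof.* Put $\mathcal Y=\mathcal X/(\Lambda\pi_1+\Lambda\pi_2)$, and let $\psi:\mathcal Y/X\mathcal Y\to\mathcal O$ be $\mathcal O$-linear. For every $n$, the reduction of $\psi$ is an element of $Z_{r_n}(\mathcal O/p^n)$. Since $P$ factors through $\pi$, its image under (4.2) lies in $\mathrm{Sel}^\sigma_{Q_{r_n}}(T/p^n)$.

Apply Proposition 2.4 and let $n$ tend to infinity. We find that $p\,\psi(x)=\lambda_m\psi(w)$, and that $\psi=0$ whenever $\psi(w)=0$. Thus $(\mathcal Y/X\mathcal Y)[1/p]$ is spanned by $w$, and $px=\lambda_mw$ in it.

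By Nakayama's lemma, $\mathcal Y_{(X)}$ is generated by $w$, and $px-\lambda_mw\in X\Lambda_{(X)}w$. So $px=Fw$ in $\mathcal Y_{(X)}$ for some $F$ with $F(0)=\lambda_m$. We obtain $A$ by clearing denominators and multiplying by $X$, which kills $\pi_1$ and $\pi_2$. ∎

### 4.3. Proof of Theorem C

The meromorphic function $\Theta((F_m)_m)$ is non-zero at $X=0$. By the Weierstrass preparation theorem, all but finitely many $p$-power roots of unity $\zeta\neq1$ satisfy
$$A_m(\zeta-1)\ne0\quad(m\in\mathcal M),\qquad \Theta\big((F_m(\zeta-1))_m\big)\ne0 .$$
Fix such a $\zeta$, of order $p^j$, and let $\mathcal O_\zeta$ be the ring of integers of $E(\zeta)$, with $X$ acting as $\zeta-1$. For $n\ge j$ and $Q_{r_n}=\{q,q'\}$, put
$$\eta_n=\zeta^{\eta_q+\eta_{q'}}.$$
This is an even Dirichlet character of order $p^j$ and conductor $qq'$, and $\eta_n(p)=1$.

By (4.2), any line in the non-zero Selmer group of $W_m\otimes\eta_n$ is spanned by a cocycle $y\in Z_{r_n}(\mathcal O_\zeta)$ that is non-zero modulo the maximal ideal. Its reduction is a homomorphism $\mathcal X\to\mathcal O_\zeta/p^n$ whose image contains a unit. Proposition 4.2 gives
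$$A_m(\zeta-1)\in w(y)\mathcal O_\zeta+p^n\mathcal O_\zeta,\qquad A_m(\zeta-1)\big(p\,x(y)-F_m(\zeta-1)\,w(y)\big)\in p^n\mathcal O_\zeta .$$

For large $n$, the first relation shows that $w(y)$ divides $A_m(\zeta-1)$. In particular $\mathcal L_m(f,\eta_n)$ is defined. The second relation then shows that
$$\lim_{n\to\infty}\mathcal L_m(f,\eta_n)=F_m(\zeta-1)\qquad(m\in\mathcal M).$$
Hence $\Theta((\mathcal L_m(f,\eta_n))_m)\ne0$ for all large $n$. The conductors of the $\eta_n$ tend to infinity, so the theorem follows. ∎

### 4.4. Proof of Corollary D

If $f$ is not CM, apply Theorem C with $\Theta=Y_1-Y_3$.

If $f$ has CM by a field with quadratic character $\omega$, then $\omega$ is odd and $\omega(p)=1$. For odd $m$, the character $\omega$ is a direct summand of $W_m(f)$ (see [Har13, §2]). This summand lies in $F^0$ and maps isomorphically onto $\mathrm{gr}^0$. The space $H^1(G_\Sigma,\omega\eta)$ is non-zero by the Euler characteristic formula, and it embeds in $\mathrm{Sel}_\Sigma(W_m(f)\otimes\eta)$. Whenever $\mathcal L_m(f,\eta)$ is defined, it is therefore the slope of this space, which does not depend on $m$. ∎
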